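\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\kvec{{\boldsymbol{k}}}
\def\zvec{{\boldsymbol{z}}}
\def\fvec{{\boldsymbol{f}}}
\def\mvec{{\boldsymbol{m}}}
\def\hvec{{\boldsymbol{h}}}
\def\one{{\boldsymbol{1}}}
\def\kmax{k_{\mathrm{max}}}
\def\Gnaive{G_{\mathrm{naive}}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\R{\mathcal{R}}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\U{\mathcal{U}}
\def\tr{^{\mathsf T}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\let\eps=\varepsilon

\title{Asymptotic enumeration of multigraphs with given degrees, from sparse to dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix sets $J,J^*$ of nonnegative integers with $0,1\in J$ and $0\in J^*$, and a degree sequence $\kvec$ with even sum $M$ and largest term $\kmax$. We estimate the number of multigraphs with degrees $\kvec$ whose non-loop edges take their multiplicities from $J$ and whose loops take theirs from~$J^*$. Greenhill and McKay did this for $\kmax=o(M^{1/3})$. We treat every sequence with $\kmax=o(M^{1/2})$: the answer is a constant multiple of a na\"\i ve estimate, with relative error $O(\kmax^2/M)$. A second formula continues into the dense range. For simple graphs, and for unrestricted multigraphs, it holds whenever $\kmax^2\le(1-\delta)M$. We deduce the conjectured asymptotic formulae for loopless regular multigraphs, and for regular graphs with loops, of all degrees.
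\end{abstract}

\section{Introduction}\label{s:intro}

Counting multigraphs by degree sequence is the same as counting symmetric nonnegative integer matrices by row sums. The known estimates fall into separate sparse and dense ranges. Our aim is a single estimate which crosses the gap between them and needs no regularity of the degrees.

Let $\kvec=(k_1,\ldots,k_n)$ be a vector of positive integers with even sum $M$ and maximum $\kmax$. (Vertices of degree zero do not affect the count.) Let $J,J^*\subseteq\N=\{0,1,\ldots\}$ satisfy $0,1\in J$ and $0\in J^*$. We write $G(\kvec,J,J^*)$ for the number of multigraphs on $\{1,\ldots,n\}$ with degrees $\kvec$, non-loop multiplicities in $J$ and loop multiplicities in $J^*$. Each loop is counted twice in the degree. Put $x_2=1$ if $2\in J$, and $x_2=0$ otherwise.

Our formulae refer to a random matrix. Define
\[
 \phi(p)=\sum_{a\in J}p^a,\quad \phi^*(p)=\sum_{a\in J^*}p^a,\quad
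 \mu(p)=\frac{p\,\phi'(p)}{\phi(p)},\quad \mu^*(p)=\frac{p\,{\phi^*}'(p)}{\phi^*(p)}.
\]
Call $B>0$ \emph{admissible} if $B^2$ is less than the radius of convergence of both $\phi$ and $\phi^*$. Thus every $B<1$ is admissible, and every $B$ is admissible when $J$ and $J^*$ are finite. Given $\beta_1,\ldots,\beta_n>0$, let $(X_{jl})$ be a symmetric matrix with independent entries on and above the diagonal, such that $\Pr(X_{jl}=a)$ is proportional to $(\beta_j\beta_l)^a$. Here $a$ ranges over $J$ if $j\ne l$ and over $J^*$ if $j=l$. The degrees are $D_j=2X_{jj}+\sum_{l\ne j}X_{jl}$. We choose the parameters so that $\E D_j=k_j$, that is,
\begin{equation}\label{beta}
 \sum_{l\ne j}\mu(\beta_j\beta_l)+2\mu^*(\beta_j^2)=k_j\qquad(1\le j\le n).
\end{equation}
For $n\ge3$ there is at most one solution, and it is found by minimising a convex function (Section~\ref{ss:param}). All the multigraphs being counted have the same probability. If the degrees were independent, their number would therefore be
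\[
 \Gnaive=\frac{\prod_{j<l}\phi(\beta_j\beta_l)\,\prod_j\phi^*(\beta_j^2)}{\prod_j\beta_j^{k_j}}\;\prod_{j=1}^n\Pr(D_j=k_j).
\]
For regular $\kvec$ this is the na\"\i ve estimate of Greenhill and McKay~\cite[Section~5]{GM13}. They use one parameter for all vertices, whereas we give each vertex its own.

\begin{theorem}\label{sparse}
There is an absolute constant $c_0>0$ such that, if $\kmax^2\le c_0M$, then \eqref{beta} has a solution and
\begin{equation}\label{magic}
 G(\kvec,J,J^*)=\sqrt2\,\Gnaive\exp\bigl(\tfrac14(1+2x_2)+O(\kmax^2/M)\bigr).
\end{equation}
The implied constant is absolute.
\end{theorem}

The main theorem of~\cite{GM13} requires $\kmax=o(M^{1/3})$ and has relative error $O(\kmax^3/M)$, so both the range and the error are improved. Section~\ref{s:regular} shows that the error term in~\eqref{magic} is best possible.

When $\kmax$ has order $M^{1/2}$ the constant in~\eqref{magic} must be replaced by a function of the degrees. Let $\kappa_r(p)=(p\,\frac{d}{dp})^r\log\phi(p)$. For $j\ne l$, with each $\kappa_r$ evaluated at $\beta_j\beta_l$, define
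\[
 a_{jl}=\kappa_2,\qquad a'_{jl}=\kappa_3-\kappa_2,\qquad a''_{jl}=\kappa_4-2\kappa_3+\kappa_2,
\]
and let all three be zero for $j=l$. Let $v_j$ be the variance of $D_j$, let $V=\operatorname{diag}(v_j)$ and let $A=(a_{jl})$. Then $\varSigma=V+A$ is the covariance matrix of the degrees. Finally, put
\[
 g_j=\sum_l a'_{jl},\qquad f_j=\sum_l a'_{jl}\Bigl(\frac1{v_j}+\frac1{v_l}\Bigr),\qquad \fvec=(f_j).
\]

\begin{theorem}\label{main}
Fix $J$, $J^*$ and an admissible $B$. Suppose that $M\to\infty$ and that \eqref{beta} has a solution with $\max_j\beta_j\le B$. Then
\[
 G(\kvec,J,J^*)=2\,\Gnaive\sqrt{\frac{\det V}{\det\varSigma}}\,
 \exp\biggl(\frac18\sum_j\frac{g_j^2}{v_j^3}-\frac18\,\fvec\tr\varSigma^{-1}\fvec
 +\frac18\sum_{j,l}\frac{a''_{jl}}{v_jv_l}+o(1)\biggr).
\]
The ratio $G(\kvec,J,J^*)/\Gnaive$ is bounded away from $0$ and $\infty$.
\end{theorem}

There is no lower bound on the $\beta_j$, so one sequence may contain degrees of every order from $1$ to $M^{1/2}$. In the most studied cases the hypothesis follows from a condition on $\kmax$ alone.

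\begin{corollary}\label{range}
Fix $\delta>0$. Suppose that $J=\{0,1\}$ and $J^*$ is finite, or that $J=\N$. Then the conclusion of Theorem~\ref{main} holds whenever $M\to\infty$ and $\kmax^2\le(1-\delta)M$.
\end{corollary}

For simple graphs we cannot take $\delta=0$: if there are $k$ vertices, all of even degree $k$, then $\kmax^2=M$ and no graph exists. In the regular case Theorem~\ref{main} takes the following form.

\begin{corollary}\label{regular}
Fix $J$, $J^*$ and an admissible $B$. Let $\kvec=(k,\ldots,k)$ with $kn$ even and $1\le k\le(n-1)\mu(B^2)$. Define $p$ by $(n-1)\mu(p)+2\mu^*(p)=k$ and write $\kappa_r=\kappa_r(p)$. Then, as $n\to\infty$,
\[
 G(\kvec,J,J^*)=\sqrt2\,\Gnaive\exp\biggl(\frac12+\frac{\kappa_2\kappa_4-\kappa_3^2}{8\kappa_2^3}+o(1)\biggr).
\]
\end{corollary}

Our results do not cover sequences with $\kmax/M^{1/2}\to\infty$, and we obtain no rate of convergence in Theorem~\ref{main}.

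The proof starts from Cauchy's formula, in which the variables belonging to vertices of small degree cause exponentially large cancellation. We replace these variables by independent complex random variables with the same moments. The remaining variables are handled by the saddle-point method.

Earlier work is discussed in Section~\ref{ss:history}. The replacement lemma is proved in Section~\ref{s:rep}, and Section~\ref{s:model} collects estimates for the random matrix. Section~\ref{s:light} treats the vertices of small degree and proves Theorem~\ref{sparse}. Section~\ref{s:heavy} treats the others and proves Theorem~\ref{main}. In Section~\ref{s:regular} we return to the regular case and settle the conjectures recalled at the end of~\cite{GM13}.

\subsection{History}\label{ss:history}

Read~\cite{Read} counted cubic graphs and multigraphs, and Bender and Canfield~\cite{BC} allowed arbitrary bounded degrees. McKay and Wormald~\cite{MW91} reached $\kmax=o(M^{1/3})$ for simple graphs. Greenhill and McKay obtained the same range with loops~\cite{GM12} and then for general $J,J^*$~\cite{GM13}. For 0-1 entries, Gao and Wormald~\cite{GW} handled certain heavy-tailed sequences, which our theorems do not include. Burstein and Rubin~\cite{BR} gave a procedure, worked out mainly for digraphs, which generates expansions when $\kmax=O(M^{1/2-\delta})$.

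In the dense range, nearly regular simple graphs were counted by McKay and Wormald~\cite{MW90}, the version with loops in~\cite{GM12}, and loopless regular multigraphs by McKay and McLeod~\cite{MM}. Barvinok and Hartigan~\cite{BH} counted simple graphs whose edge probabilities under~\eqref{beta} are bounded away from $0$ and $1$; see also~\cite{CDS,IM18}. The use of~\eqref{beta}, and of a determinant with third and fourth order corrections, comes from that line of work.

For nearly regular simple graphs the gap was closed by Liebenau and Wormald~\cite{LW}. Isaev and McKay~\cite{IM25} allow much more variation in the degrees of a simple graph when the average degree is at least a power of $n$, and their expansions are more precise than ours where both apply. Mehrdad~\cite{Meh} recently gave bounds on the exponential scale for all graphical sequences, and describes the asymptotics for irregular sequences of intermediate density as open. We know of no earlier extension of~\cite{GM13} for general $J,J^*$.

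Two of our tools come from physics. One is the Hubbard--Stratonovich transformation, which Evnin and Horinouchi~\cite{EH} applied to regular graphs. The other is the representation of complex weights by probability measures, due to Salcedo~\cite{Sal} and Weingarten~\cite{Wei}.

\section{The representation lemma}\label{s:rep}

We need a version of the representation in~\cite{Sal,Wei} which controls the size of the random variable.

\begin{lemma}\label{rep}
Let $\alpha_1,\alpha_2,\ldots$ be complex numbers with $\sup_a|\alpha_a|^{1/a}<\infty$. Let $\nu$ be a random integer with $\Pr(\nu=a)=2^{-a}$ for $a\ge1$. Then there is a complex random variable $w$ such that $|w|\le4|\alpha_\nu|^{1/\nu}$ and $\E w^a=\alpha_a$ for all $a\ge1$.
\end{lemma}

\begin{proof}
Given $\nu=a$, let $w=(2^{a+1}|\alpha_a|)^{1/a}e^{i\varphi}$, where $\varphi$ has density $(1+\cos(a\varphi-\arg\alpha_a))/2\pi$ on $[-\pi,\pi]$. For $r\ge1$, the conditional expectation of $w^r$ is $2^a\alpha_a$ if $r=a$, and zero otherwise.
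\end{proof}

For a complex random variable $Z$, let $\|Z\|_*=\inf\{t>0:\E e^{|Z|^2/t^2}\le2\}$ be its subgaussian norm. There is an absolute constant $C$ such that, for independent $Z_j$,
\begin{equation}\label{subg}
 \Bigl\|\sum_j(Z_j-\E Z_j)\Bigr\|_*^2\le C\sum_j\|Z_j\|_*^2 .
\end{equation}
This is \cite[Proposition~2.6.1 and Lemma~2.6.8]{Ver}, applied to real and imaginary parts.

\section{The random matrix model}\label{s:model}

\subsection{Choice of the parameters}\label{ss:param}

The equations~\eqref{beta} say that the gradient of
\begin{equation}\label{convex}
 \sum_{j<l}\log\phi(\beta_j\beta_l)+\sum_j\log\phi^*(\beta_j^2)-\sum_jk_j\log\beta_j
\end{equation}
vanishes. As a function of the $\log\beta_j$ this has Hessian $\varSigma$, so it is strictly convex for $n\ge3$.

\begin{lemma}\label{exist}
Let $B$ be admissible. Suppose that $\alpha,\alpha^*>0$ satisfy
\[
 \alpha\,\mu(xy)\le\mu(Bx)\mu(By),\qquad \mu^*(x^2)\le\alpha^*\mu(x^2)\qquad(0<x,y\le B).
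\]
Put $K=\kmax+\mu(B^2)$. If $M>K^2/\alpha+2\alpha^*K$, then \eqref{beta} has a solution with $\max_j\beta_j<B$.
\end{lemma}

\begin{proof}
Since every $k_j$ is positive, \eqref{convex} attains a minimum on $(0,B]^n$. There $\E D_j=k_j$ if $\beta_j<B$, and $\E D_j\le k_j$ if $\beta_j=B$. Suppose that exactly $r\ge1$ indices have $\beta_j=B$, and let $d$ be their common expected degree. Put $K'=\sum_l\mu(B\beta_l)$, so that $K'\le d+\mu(B^2)\le K$. Taking $x=y=B$ shows that $\alpha\le\mu(B^2)$, and so $r\le K'/\alpha$. As $\mu$ is increasing, the hypotheses give $\sum_j\E D_j\le K'^2/\alpha+2\alpha^*K'$. Hence
\[
 M\le\sum_j\E D_j+r(\kmax-d)\le\frac{K'(K'+\kmax-d)}{\alpha}+2\alpha^*K'\le\frac{K^2}{\alpha}+2\alpha^*K,
\]
a contradiction.
\end{proof}

For $p\le\frac14$ we have $p/2\le\mu(p)\le2p$ and $\mu^*(p)\le2p$. So for $B\le\frac12$ we may take $\alpha=B^2/8$ and $\alpha^*=4$, and then $K^2/\alpha+2\alpha^*K\le21\kmax^2/B^2$. It follows that if $\kmax^2\le M/100$ then \eqref{beta} has a solution with
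\begin{equation}\label{bsmall}
 \max_j\beta_j\le5\kmax/M^{1/2}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{range} from Theorem~\ref{main}]
If $J=\{0,1\}$ then $\mu(p)=p/(1+p)$. We may take $\alpha=B^2/(1+B^2)$, since the required inequality reduces to $(B-x)(B-y)\ge0$. If $J=\N$ then $\mu(p)=p/(1-p)$, and we may take $\alpha=B^2$. In both cases some admissible $B$ gives $\alpha>1-\delta/2$, and a suitable $\alpha^*$ exists. So Lemma~\ref{exist} applies for large $M$.
\end{proof}

From now on $\beta=(\beta_j)$ solves~\eqref{beta}, and we write
\[
 b=\max_j\beta_j\le B,\qquad s=\sum_j\beta_j .
\]
The letters $c,C$ denote positive constants which may change at each use. They, and all implied constants, depend only on $J,J^*,B$ unless we say otherwise. For Theorem~\ref{sparse} we take $B=\frac12$. The constants are then absolute, because $\phi$ and $\phi^*$ have coefficients in $\{0,1\}$.

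For $0<p\le B^2$ we have $\kappa_r(p)=p+O(p^2)$ for each fixed $r\ge1$, and $\kappa_1(p),\kappa_2(p)\asymp p$. The moments of $X_{jj}$ are $O(\beta_j^2)$. Hence $1\le k_j\le C\beta_js$, which gives $M\le Cs^2$ and $bs\ge c$. So we may assume that $s$ exceeds any given constant; for Theorem~\ref{sparse} this follows from~\eqref{bsmall} on decreasing $c_0$. Then
\begin{equation}\label{sizes}
 k_j,v_j\asymp\beta_js,\qquad k_j,v_j=\beta_js+O(\beta_j^2bs),\qquad a'_{jl},a''_{jl}=O(\beta_j^2\beta_l^2).
\end{equation}
For real $\theta$ we have $\theta\tr\varSigma\theta\ge\sum_{j<l}a_{jl}(\theta_j+\theta_l)^2\ge c\sum_j\beta_j(s-2\beta_j)\theta_j^2$ and $\theta\tr(V-A)\theta\ge\sum_{j<l}a_{jl}(\theta_j-\theta_l)^2$. Thus, in the semidefinite order,
\begin{equation}\label{gap}
 cV\preceq V+A\preceq2V.
\end{equation}
Our task is to estimate
\[
 \R=\frac{G(\kvec,J,J^*)}{\Gnaive}=\frac{\Pr(D_j=k_j\text{ for all }j)}{\prod_j\Pr(D_j=k_j)}.
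\]

\subsection{A single degree}

Let $F_{jl}(z)=\E z^{X_{jl}}$. The generating functions of all the degrees, and of $D_j$, are
\[
 P(\zvec)=\prod_{j<l}F_{jl}(z_jz_l)\prod_jF_{jj}(z_j^2),\qquad P_j(z)=F_{jj}(z^2)\prod_{l\ne j}F_{jl}(z).
\]
Define $\psi_{jl}(\theta)=\frac12(1-|F_{jl}(e^{i\theta})|^2)$, so that $|F_{jl}(e^{i\theta})|\le e^{-\psi_{jl}(\theta)}$. If $X'$ is an independent copy of $X_{jl}$, then $\psi_{jl}(\theta)=\frac12\E\bigl(1-\cos((X_{jl}-X')\theta)\bigr)$. So $\psi_{jl}$ is even, $\psi_{jl}''(0)$ is the variance of $X_{jl}$, the fourth derivative is $O(\beta_j\beta_l)$ everywhere, and
\begin{equation}\label{psilow}
 \psi_{jl}(\theta)\ge\beta_j\beta_l\,\phi(\beta_j\beta_l)^{-2}(1-\cos\theta)\qquad(j\ne l).
\end{equation}
Put $\varPsi_j(\theta)=\psi_{jj}(2\theta)+\sum_{l\ne j}\psi_{jl}(\theta)$. For $|\theta|\le\pi$ we obtain
\begin{equation}\label{Psij}
 |P_j(e^{i\theta})|\le e^{-\varPsi_j(\theta)},\qquad \varPsi_j(\theta)\ge ck_j\theta^2,\qquad \varPsi_j(\theta)=\tfrac12v_j\theta^2+O(k_j\theta^4).
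\end{equation}

Let $\varLambda_j$ be the complex measure on the circle $z=e^{i\theta}$ given by
\[
 d\varLambda_j=\frac{P_j(e^{i\theta})\,e^{-ik_j\theta}}{2\pi\Pr(D_j=k_j)}\,d\theta .
\]
It has total mass $1$. We write $\varLambda_j(f)$ for the integral of $f$. If $f$ is holomorphic on the closed unit disc, then $\varLambda_j(f)=[z^{k_j}](P_jf)/[z^{k_j}]P_j$. Throughout, $w=z-1$ and $w_j=z_j-1$. Put $m_j=g_j/(2v_j^2)$.

\begin{lemma}\label{row}
Uniformly in $j$, the following hold.
\begin{itemize}
\item[(a)] $\Pr(D_j=k_j)=(2\pi v_j)^{-1/2}(1+O(1/k_j))$ and $\Pr(D_j=k_j)\ge ck_j^{-1/2}$.
\item[(b)] $\int|w|^a\,|d\varLambda_j|\le\bigl(C\min\{1,\sqrt{a/k_j}\}\bigr)^a$ for all $a\ge1$.
\item[(c)] $\varLambda_j(w)=O(b/s)$, \ $\varLambda_j(w)=m_j+O(s^{-3/2})$, and\\ $\varLambda_j(w^2)=-v_j^{-1}\bigl(1+O(b^{3/2}s^{-1/2})\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $k=k_j$ and $v=v_j$. If $k$ is large and $|\theta|\le k^{-1/3}$, then
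\[
 P_j(e^{i\theta})e^{-ik\theta}=e^{-v\theta^2/2}\bigl(1-i\alpha\theta^3+O(k\theta^4+k^2\theta^6)\bigr)
\]
with $\alpha=O(k)$ independent of $\theta$. Integrating, and using~\eqref{Psij} for the other values of $\theta$, proves (a) for large $k$. If $k$ is bounded then $\beta_j=O(1/s)$, so $P_j(z)=\exp(kw+O(1/s))$ on the circle and $\Pr(D_j=k)=e^{-k}k^k/k!+O(1/s)$. This completes (a). The density of $\varLambda_j$ is therefore $O(k^{1/2}e^{-ck\theta^2})$, which gives (b).

The Taylor polynomial of degree two of $zP_j'(z)/P_j(z)$ at $z=1$ is $k+vw+\frac12tw^2$, where $t=g_j+O(\beta_j^2)=O(\beta_j^2bs)$. We claim that, on the circle,
\begin{equation}\label{deriv}
 zP_j'(z)=(k+vw+\tfrac12tw^2)P_j(z)+O\bigl(\beta_j^3bs\,|w|^3e^{-ck\theta^2}\bigr).
\end{equation}
Consider a factor $F=F_{jl}$ of $P_j$, and let $q$ be the corresponding Taylor polynomial of $zF'/F$. As a function of $\beta_j\beta_lz$, the difference $zF'-qF$ has bounded third derivative on the disc of radius $B^2$ and a triple zero at $\beta_j\beta_l$. So it is $O(\beta_j^3\beta_l^3|w|^3)$. For the loop factor, the same argument with the variable $\beta_jz$ gives $O(\beta_j^3|w|^3)$. The product of all but one of the factors is $O(e^{-ck\theta^2})$, so \eqref{deriv} follows from the product rule.

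For a polynomial $f$ we have $[z^k]\,z(P_jf)'=k[z^k]P_jf$. Taking $f=1$ and $f=w$, and using \eqref{deriv} and (b), we find that
\begin{align*}
 \varLambda_j(w)+\frac t{2v}\varLambda_j(w^2)&=O(b\beta_j^{1/2}s^{-3/2}),\\
 1+\varLambda_j(w)+v\varLambda_j(w^2)&=O(b\beta_j^{1/2}s^{-1/2}).
\end{align*}
The first equation and (b) give $\varLambda_j(w)=O(b/s)$. Since $bs\ge c$, the second then gives the estimate of $\varLambda_j(w^2)$. Substituting this into the first completes (c).
\end{proof}

\section{Light vertices}\label{s:light}

We use two small constants. First $\eta$ is chosen small in terms of $J,J^*,B$, then $\eps_0$ is chosen small in terms of $\eta$, and $s$ is taken large in terms of both. The constants $c,C$ never depend on $\eta$ or $\eps_0$. Put $\eps=\min\{\eps_0,b\}$, so that $\eps s\ge c$. Divide the vertices into the \emph{light} set $L=\{j:\beta_j\le\eps\}$ and its \emph{heavy} complement $H$, and note that $|H|\le s/\eps_0$. Define
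\[
 s_L=\sum_{j\in L}\beta_j,\qquad s_H=s-s_L,\qquad \sigma=s_L/s,\qquad M_L=\sum_{j\in L}k_j .
\]
Let $\varLambda_L$ and $\varLambda_H$ be the products of the measures $\varLambda_j$ over $L$ and over $H$. For $j\in H$ we always have $z_j=e^{i\theta_j}$, and we write $\theta=(\theta_j)_{j\in H}\in[-\pi,\pi]^H$.

Apply Lemma~\ref{rep} to the moments $\varLambda_j(w^a)$. By Lemma~\ref{row}(b) we obtain independent random variables $w_j=z_j-1$, for $j\in L$, such that
\begin{equation}\label{wbound}
 |w_j|\le C_0\min\{1,\sqrt{\nu_j/k_j}\},\qquad\text{and hence}\qquad\|w_j\|_*=O(k_j^{-1/2}).
\end{equation}
Here $C_0\ge2$ is a fixed constant and the $\nu_j$ are independent copies of $\nu$. Expansion in power series shows that $\varLambda_L(f)=\E f$ whenever $f$ is holomorphic on a neighbourhood of the polydisc $|w_j|\le C_0$.

\subsection{Separating the light variables}

Write $\log\phi(p)=\sum_{r\ge1}\ell_rp^r$ near $0$. Then $\ell_1=1$, $\ell_2=x_2-\frac12$ and $|\ell_r|\le C^r$. Let $\mathcal D$ be the polydisc $|z_j|\le3(C_0+1)$, $j\in L$. Since $\eps_0$ is small, all the series below converge on $\mathcal D$. Define
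\begin{gather*}
 u_{jl}=\log\frac{F_{jl}(z_jz_l)}{F_{jl}(z_j)F_{jl}(z_l)},\qquad
 S_r=\sum_{j\in L}\beta_j^r(z_j^r-1),\qquad T_r=\sum_{j\in H}\beta_j^r(z_j^r-1),\\
 \|T\|^2=\sum_{r\ge1}(2B+2)^{-2r}|T_r|^2 .
\end{gather*}
If $j$ or $l$ is light then $u_{jl}=\sum_r\ell_r\beta_j^r\beta_l^r(z_j^r-1)(z_l^r-1)$. The sum of $u_{jl}$ over all such pairs is $\frac12S_1^2+S_1T_1+U_L$, where
\[
 U_L=\sum_{r\ge2}\ell_r\bigl(\tfrac12S_r^2+S_rT_r\bigr)-\tfrac12\sum_{j\in L}\sum_{r\ge1}\ell_r\beta_j^{2r}(z_j^r-1)^2 .
\]
Let $P_H$ be obtained from $P$ by setting the light variables equal to $1$. Then
\begin{equation}\label{factor}
 P(\zvec)=P_H\exp\bigl(\tfrac12S_1^2+S_1T_1+U_L\bigr)\prod_{j\in L}P_j(z_j).
\end{equation}
For complex $\tau$ and $\lambda$, define
\[
 \varXi(\tau,\lambda)=\varLambda_L\bigl(\exp(\tau S_1+\lambda U_L)\bigr),
\]
which depends also on $\theta$. We apply Cauchy's formula to~\eqref{factor} and substitute $e^{S_1^2/2}=(2\pi)^{-1/2}\int e^{-\gamma^2/2+\gamma S_1}d\gamma$. This gives
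\begin{equation}\label{integral}
 \R=\frac{(2\pi)^{-|H|-1/2}}{\prod_{j\in H}\Pr(D_j=k_j)}\int_{-\infty}^\infty\int_{[-\pi,\pi]^H}I(\gamma,\theta)\,d\theta\,d\gamma,
\end{equation}
where
\[
 I(\gamma,\theta)=e^{-\gamma^2/2}\,P_H\,\varXi(\gamma+T_1,1)\prod_{j\in H}z_j^{-k_j}.
\]

\begin{lemma}\label{Y}
There is a random variable $Y\ge1$, depending only on the $w_j$ with $j\in L$, such that
\[
 |S_r|\le C^r\eps^{r-2}Y\quad(r\ge2),\qquad\sum_{j\in L}\beta_j^2|w_j|^2\le Y^2,
\]
and $\E e^{KY^2}\le e^{CK}$ for $1\le K\le c/\eps$.
\end{lemma}

\begin{proof}
We have $z_j^r-1=rw_j+O(C^r|w_j|^2)$. Lemma~\ref{row}(c) and~\eqref{wbound} give $|\E(z_j^r-1)|\le C^r/k_j$, and so $|\E S_r|\le C^r\eps^{r-2}$ for $r\ge2$. By~\eqref{subg} there is a constant $C_1$ such that
\begin{equation}\label{Sr}
 \|S_r-\E S_r\|_*\le C^r\Bigl(\sum_{j\in L}\beta_j^{2r}/k_j\Bigr)^{1/2}\le C_1^r\eps^{r-1}.
\end{equation}
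Thus $Z=\sum_{r\ge2}(2C_1)^{-r}\eps^{1-r}|S_r-\E S_r|$ has $\|Z\|_*\le1$. Also
\[
 \varDelta=\sum_{j\in L}\beta_j^2|w_j|^2\le C\sum_{j\in L}(\beta_j/s)\,\nu_j ,
\]
so $\E e^{K\varDelta}\le e^{CK}$ when $K\le cs/\eps$, by independence. Take $Y=1+\eps Z+\varDelta^{1/2}$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{light}
Put $\omega=1+\tau/s$.
\begin{itemize}
\item[(a)] For all $\tau$, \ $|\varXi(\tau,1)|\le\max\{|\omega|,\frac12\}^{M_L}\exp(-s_L\Re\tau+C\eps s^2)$.
\item[(b)] If $|\tau|\le s/2$ and $|\lambda|\le2$ then $\varXi(\tau,\lambda)=\exp\bigl(\sigma s^2(\log\omega-\tau/s)\bigr)\,\E e^W$, where
\[
 |W|\le C\,(Y+\eps|\tau|)\,(Y+b|\tau|+\|T\|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $j\in L$ write $P_j(z)=\exp(\beta_js(z-1)+R_j(z))$, and put $R(\zvec)=\sum_{j\in L}R_j(z_j)$. With $s_r=\sum_{l=1}^n\beta_l^r\le b^{r-1}s$, we have
\[
 R_j(z)=\sum_{r\ge2}\ell_rs_r\beta_j^r(z^r-1)+e_j(z),
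\]
where $e_j(1)=0$ and $e_j=O(\beta_j^2)$ on $\mathcal D$. Hence $R_j=O(\beta_j^2bs)$ on $\mathcal D$. Also $k_j=\beta_js+R_j'(1)$.

Suppose that $|\omega|\ge\frac12$. Use the identity $[z^k]f(z)=\omega^k[z^k]f(z/\omega)$ for each light variable. The choice of $\omega$ makes
\[
 \tau(z/\omega-1)+s(z/\omega-z)=-\tau,
\]
and therefore
\begin{equation}\label{scale}
 \varXi(\tau,\lambda)=\omega^{M_L}e^{-\tau s_L}\,\E\exp\bigl(R(\zvec/\omega)-R(\zvec)+\lambda U_L(\zvec/\omega)\bigr).
\end{equation}
Only the light variables are divided by $\omega$ here. Both $R$ and $U_L$ are $O(\eps s^2)$ on $\mathcal D$, so (a) holds for $|\omega|\ge\frac12$. It holds for $|\omega|<\frac12$ by the maximum principle, applied to the entire function $e^{\tau s_L}\varXi(\tau,1)$.

Now let $|\tau|\le s/2$. We divide the exponent in~\eqref{scale}, including the factors in front, into three parts. First, $M_L=\sigma s^2+\sum_{j\in L}R_j'(1)$, and $R_j'(1)\log\omega+R_j(1/\omega)$ has a double zero at $\omega=1$. So
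\[
 M_L\log\omega-\tau s_L+R(\one/\omega)=\sigma s^2(\log\omega-\tau/s)+O(\eps b|\tau|^2).
\]
Second, by Lemma~\ref{Y} and the Cauchy--Schwarz inequality,
\begin{align*}
 R(\zvec/\omega)-R(\one/\omega)-R(\zvec)
 &=\sum_{r\ge2}\ell_rs_r(\omega^{-r}-1)S_r+O\Bigl(\frac{|\tau|}s\sum_{j\in L}\beta_j^2|w_j|\Bigr)\\
 &=O(b|\tau|Y).
\end{align*}
Third, $S_r(\zvec/\omega)=\omega^{-r}S_r+(\omega^{-r}-1)\sum_{j\in L}\beta_j^r$. Hence for $r\ge2$,
\[
 |S_r(\zvec/\omega)|\le C^r\eps^{r-2}(Y+\eps|\tau|),\qquad
 \sum_{j\in L}\beta_j^2|z_j/\omega-1|^2\le C(Y+\eps|\tau|)^2 .
\]
Since $|T_r|\le C^r\|T\|$, it follows that $|U_L(\zvec/\omega)|\le C(Y+\eps|\tau|)(Y+\eps|\tau|+\|T\|)$. Adding the three parts proves (b).
\end{proof}

In (b) we have $|W|\le C\eta^{-1}Y^2+C\eta(|\tau|^2+\|T\|^2)$ and $s^2(\log\omega-\tau/s)=-\frac12\tau^2+O(|\tau|^3/s)$. By Lemma~\ref{Y}, for $|\tau|\le5\eta s$ and $|\lambda|\le2$,
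\begin{equation}\label{Xibound}
 |\varXi(\tau,\lambda)|\le\exp\Bigl(C\eta^{-1}+\tfrac12\sigma(\Im\tau)^2+C\eta\bigl(|\tau|^2+\|T\|^2\bigr)\Bigr).
\end{equation}

\subsection{The main region}

We have $|P_H|\le e^{-\varPsi(\theta)}$, where
\[
 \varPsi(\theta)=\sum_{j<l\text{ in }H}\psi_{jl}(\theta_j+\theta_l)+\sum_{j\in H}\Bigl(\psi_{jj}(2\theta_j)+\sum_{l\in L}\psi_{jl}(\theta_j)\Bigr).
\]
Put $y=(s_H+T_1)/s$ and $\chi=-\Re T_1=\sum_{j\in H}\beta_j(1-\cos\theta_j)$. Then $|y|\le1-\sigma$ and
\[
 \sum_{j<l\text{ in }H}\beta_j\beta_l\bigl(1-\cos(\theta_j+\theta_l)\bigr)\ge\tfrac12s^2\bigl((1-\sigma)^2-\Re y^2\bigr)-2B\chi .
\]
So~\eqref{psilow} gives
\begin{equation}\label{Psilow}
 \varPsi(\theta)\ge cs^2\bigl((1-\sigma)^2-\Re y^2\bigr)+(s_L-C\eps s)\chi .
\end{equation}

\begin{lemma}\label{region}
Let $\U=\{(\gamma,\theta):|\gamma|\le\eta s,\ |T_1|\le\eta s\}$. Then $\R$ equals twice the contribution of $\U$ to~\eqref{integral}, with an additive error $O(e^{-s})$.
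\end{lemma}

\begin{proof}
Put $x=(\gamma+s_L)/s$. By~\eqref{factor}, $I(\gamma,\theta)$ is a constant multiple of the coefficient of $\prod_{j\in L}z_j^{k_j}$ in
\[
 P(\zvec)\exp\Bigl(-\tfrac12\Bigl(sx-\sum_{j\in L}\beta_jz_j\Bigr)^2\Bigr)\prod_{j\in H}z_j^{-k_j}.
\]
Since $P(-\zvec)=P(\zvec)$ and $M$ is even, $I$ is unchanged when $x$ and all the heavy $z_j$ change sign. This symmetry negates $(x,y)$. The region $\U$ is defined by $|x-\sigma|\le\eta$ and $|y-(1-\sigma)|\le\eta$, so it is disjoint from its image.

When $\tau=\gamma+T_1$ we have $\omega=x+y$. Also $M_L=\sigma s^2+O(\eps s^2)$. Lemma~\ref{light}(a) and~\eqref{Psilow} now give $\log|I|\le s^2\varPhi+C\eps s^2(1+x^2)$, where
\[
 \varPhi=\tfrac12(\sigma^2-x^2)+\sigma\log\max\{|x+y|,\tfrac12\}-c\bigl((1-\sigma)^2-\Re y^2\bigr).
\]
Regard $\varPhi$ as a continuous function of $\sigma\in[0,1]$, real $x$ and complex $y$ with $|y|\le1-\sigma$. Its last term is negative unless $y=\pm(1-\sigma)$.

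If $|x+y|\ge\frac12$, then $\log|x+y|\le|x+y|-1\le|x|-\sigma$, so the first two terms total at most $-\frac12(|x|-\sigma)^2$. In this case $\varPhi\le0$, with equality only at $(x,y)=\pm(\sigma,1-\sigma)$. If $|x+y|<\frac12$, the first two terms total $\sigma(\frac12\sigma-\log2)-\frac12x^2$. This is negative unless $\sigma=x=0$, and then the last term is negative.

As $\varPhi\sim-x^2/2$ for large $|x|$, compactness gives $\delta=\delta(\eta)>0$ such that $\varPhi\le-2\delta(1+x^2)$ outside $\U$ and its image. For small $\eps_0$ we therefore have $|I|\le\exp(-\delta s^2(1+x^2))$ there. By Lemma~\ref{row}(a), the reciprocal of $\prod_{j\in H}\Pr(D_j=k_j)$ is at most $(Cs)^{s/\eps_0}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
By~\eqref{bsmall} we may assume that $b\le\eps_0$, so that $\eps=b$, $H=\emptyset$ and $\sigma=1$. It suffices to prove~\eqref{magic} with error $O(b^2)$. Recall that $1/s=O(b)$.

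Let $\varTheta(\tau)=\E e^W$ be the function in Lemma~\ref{light}(b), with $\lambda=1$. It is holomorphic for $|\tau|\le s/2$, and $|\varTheta(\tau)|\le C\exp(Cb^2|\tau|^2)$ by Lemma~\ref{Y}. Cauchy's estimates on a disc of radius $c/b$ give $\varTheta'(0)=O(b)$ and
\[
 \varTheta(\gamma)=\varTheta(0)+\varTheta'(0)\gamma+O\bigl(b^2\gamma^2e^{Cb^2\gamma^2}\bigr)\qquad(|\gamma|\le\eta s).
\]
In the same range,
\[
 I(\gamma)=e^{-\gamma^2}\Bigl(1+\frac{\gamma^3}{3s}+O\bigl(s^{-2}(\gamma^4+\gamma^6)e^{\gamma^2/4}\bigr)\Bigr)\varTheta(\gamma).
\]
The odd terms integrate to zero, so Lemma~\ref{region} gives $\R=\sqrt2\,\varTheta(0)+O(b^2)$.

It remains to evaluate $\varTheta(0)=\E e^{U_L}$. Put $S'=\sum_j\beta_j^2w_j^2$. By Lemma~\ref{Y},
\[
 U_L=\tfrac12\ell_2S_2^2-\tfrac12S'+O(b^2Y^2).
\]
By Lemma~\ref{row}(c) and~\eqref{sizes}, both $S_2$ and $S'$ have mean $-1+O(b^2)$. After centring, both have subgaussian norm $O(b)$, as in~\eqref{Sr}. Hence $W_0=U_L-\frac12(\ell_2+1)$ satisfies $\E W_0=O(b^2)$, $\E|W_0|^4=O(b^4)$ and $|W_0|\le CY^2$. It follows that
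\[
 \E e^{W_0}=1+\E W_0+O\bigl(\E\,|W_0|^2e^{|W_0|}\bigr)=1+O(b^2).
\]
Since $\frac12(\ell_2+1)=\frac14(1+2x_2)$, the theorem is proved.
\end{proof}

\section{Heavy vertices}\label{s:heavy}

Now we assume the hypotheses of Theorem~\ref{main}, so that $s\to\infty$. In this section the constants implied by $O(\,)$ and $\asymp$ may depend on $\eta$ and $\eps_0$, although $c$ and $C$ still do not. Thus $|H|=O(s)$, and $k_j,v_j\asymp s$ for $j\in H$. Matrices and vectors are restricted to $H$ when they act on $\theta$. The case $H=\emptyset$ is allowed. Define
\[
 Q=\theta\tr V\theta,\qquad\varGamma=\prod_{j\in H}(v_j/2\pi)^{1/2},\qquad
 \B=\{\theta:|\theta_j|\le s^{-2/5}\text{ for all }j\in H\}.
\]
By Lemma~\ref{row}(a), the factor in front of the integral in~\eqref{integral} is $O(\varGamma)$.

\subsection{Gaussian bounds}

Let $\vartheta=(\vartheta_1,\ldots,\vartheta_n)$ be a normal vector with mean zero and covariance $V^{-1}$. Call a real symmetric matrix $N$, indexed by some set of vertices, \emph{tame} if $N_{jl}=O(\beta_j\beta_l)$ and $N\preceq(1-c)V$ on that set. In that case $V^{-1/2}NV^{-1/2}$ has entries $O((\beta_j\beta_l)^{1/2}/s)$, and hence bounded trace and Frobenius norm. Its eigenvalues are at most $1-c$, so
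\begin{equation}\label{tame}
 \E\exp\bigl(\tfrac12\vartheta\tr N\vartheta\bigr)=\Bigl(\frac{\det V}{\det(V-N)}\Bigr)^{1/2}\asymp1 .
\end{equation}
The error terms which arise below are bounded in terms of
\[
 \mathcal E(\theta)=\sum_{j\in H}\bigl(s\theta_j^4+s^{1/2}|\theta_j|^3\bigr)
 +\Bigl|\sum_{j\ne l\text{ in }H}\kappa_3(\beta_j\beta_l)\,\theta_j^2\theta_l\Bigr| .
\]

\begin{lemma}\label{gauss}
If $N$ is tame on $H$ and $K$ is a constant, then
\[
 \varGamma\int_{\B}\exp\bigl(-\tfrac12Q+\tfrac12\theta\tr N\theta+K\mathcal E(\theta)\bigr)\,d\theta=O(1).
\]
The same holds uniformly when $H$ is replaced by any of its subsets.
\end{lemma}

\begin{proof}
The left side is an expectation over $\vartheta$, restricted to $\B$. A multiple of $N$ by a constant slightly greater than $1$ is still tame. So, by H\"older's inequality, it is enough to bound the expectation of $\exp(K\,\cdot)$ for each of the two parts of $\mathcal E$ and every constant $K$.

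Each summand of the first part is $o(1)$ on $\B$ and has mean $O(1/s)$. Independence gives the bound $(1+O(1/s))^{|H|}=O(1)$. For any $K'>0$, the second part is at most $K's\sum_j\vartheta_j^4+(K's)^{-1}\sum_jY_j^2$, where $Y_j=\sum_{l\ne j}\kappa_3(\beta_j\beta_l)\vartheta_l$ is normal with mean zero and variance $O(1)$. The first of these sums has just been dealt with. For the second, Jensen's inequality gives
\[
 \E\exp\Bigl(\frac K{K's}\sum_jY_j^2\Bigr)\le\max_j\E\exp\Bigl(\frac{K|H|}{K's}Y_j^2\Bigr),
\]
which is $O(1)$ if $K'$ is a large enough constant.
\end{proof}

\subsection{Reduction to a box}

On $\U$ we have $\chi\le\eta s$. Since $\Re y=1-\sigma-\chi/s$, it follows that
\[
 (1-\sigma)^2-\Re y^2\ge(1-\sigma)^2-(\Re y)^2\ge(2-2\sigma-\eta)\chi/s .
\]
By the Cauchy--Schwarz inequality, $(\Im T_1)^2\le2s_H\chi$. So~\eqref{Psilow} gives
\begin{equation}\label{coercive}
 \varPsi(\theta)-\tfrac12\sigma(\Im T_1)^2\ge\bigl(c(2-2\sigma-\eta)+\sigma^2-C\eps\bigr)s\chi\ge cQ .
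\end{equation}
Letting $\theta\to0$ in~\eqref{coercive} shows that $V+A-\sigma\beta\beta\tr\succeq cV$ on $H$. Taking a convex combination with $V$, we obtain
\begin{equation}\label{gapH}
 V+\lambda A-\lambda^2\sigma\beta\beta\tr\succeq cV\quad\text{on }H\qquad(0\le\lambda\le1).
\end{equation}
By~\eqref{Xibound}, on $\U$ we have
\begin{equation}\label{Ibound}
 |I|=O(1)\exp\bigl(-\tfrac14\gamma^2-\varPsi(\theta)+\tfrac12\sigma(\Im T_1)^2+C\eta\|T\|^2\bigr).
\end{equation}
Now $\|T\|^2\le C(\sum_{j\in H}\beta_j|\theta_j|)^2\le CQ$, so \eqref{coercive} implies that $|I|=O(e^{-\gamma^2/4-cQ})$ on $\U$. Take $c\le\frac14$ here, and choose a constant $K_0$, depending on $\eps_0$, so large that
\begin{equation}\label{ball}
 \varGamma\int_{Q>K_0s}e^{-cQ}\,d\theta\le e^{-cK_0s/2}\,c^{-|H|/2}\le e^{-s}.
\end{equation}
We may therefore confine attention to $Q\le K_0s$, where $\sum_j\theta_j^2=O(1)$ and $\sum_j|\theta_j|=O(s^{1/2})$. In that region $T_r=ir\sum_{j\in H}\beta_j^r\theta_j+O(r^2B^r)$, and we have
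\begin{equation}\label{Tapprox}
 \|T\|^2\le\theta\tr N_0\theta+O(1),\qquad
 (\Im T_1)^2=(\beta\tr\theta)^2+O\Bigl(s^{1/2}\sum_j|\theta_j|^3\Bigr).
\end{equation}
Here $N_0$ has entries $2\sum_rr^2(2B+2)^{-2r}\beta_j^r\beta_l^r\le C\beta_j\beta_l$, so that $N_0\preceq CV$.

Let $\K=\{\theta\in\B:Q\le K_0s\}$. On $\B$ we have $|T_1|\le\eta s$ and $P_H=e^{U_H}\prod_{j\in H}P_j(z_j)$, where $U_H=\sum_{j<l\text{ in }H}u_{jl}$. Define the even entire function
\[
 \F(t)=\frac1{\sqrt{2\pi}}\int_{-\eta s}^{\eta s}e^{-\gamma^2/2}\int_{\K}e^{t^2U_H}\,\varXi(t\gamma+t^2T_1,t^2)\,d\varLambda_H\,d\gamma .
\]
Let $\varOmega$ be the set of complex numbers at distance less than $\eta$ from $[0,1]$.

\begin{lemma}\label{box}
We have $\R=2\F(1)+o(1)$, and $\F(t)=O(1)$ uniformly for $t\in\varOmega$.
\end{lemma}

\begin{proof}
The contribution of $[-\eta s,\eta s]\times\K$ to~\eqref{integral} is $\F(1)$. By Lemma~\ref{region} and~\eqref{ball}, the first claim will follow if the part of $\U$ with $Q\le K_0s$ and $\theta\notin\B$ contributes $o(1)$.

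Since $\psi_{jl}''(\theta)=a_{jl}+O(\theta^2)$ for all real $\theta$ and $j\ne l$, we have
\[
 \psi_{jl}(\theta_j+\theta_l)=\psi_{jl}(\theta_j)+\psi_{jl}(\theta_l)+a_{jl}\theta_j\theta_l+O\bigl(|\theta_j\theta_l|(\theta_j^2+\theta_l^2)\bigr).
\]
So \eqref{Ibound} and~\eqref{Tapprox} give, for $Q\le K_0s$,
\[
 |I|=O(1)\exp\Bigl(-\tfrac14\gamma^2-\sum_j\varPsi_j(\theta_j)+\tfrac12\theta\tr N\theta+O\Bigl(s^{1/2}\sum_j|\theta_j|^3\Bigr)\Bigr),
\]
where $N=-A+\sigma\beta\beta\tr+C\eta N_0$. This matrix is tame by~\eqref{gapH}.

Let $H'$ be the set of $j\in H$ with $|\theta_j|>s^{-2/5}$. The terms of $\theta\tr N\theta$ with an index in $H'$ total $O(s^{1/2}\sum_{j\in H'}|\theta_j|)$. For $j\in H'$, both $s^{1/2}|\theta_j|$ and $s^{1/2}|\theta_j|^3$ are $o(\varPsi_j(\theta_j))$, by~\eqref{Psij}. Hence each $j\in H'$ contributes a factor at most $e^{-s^{1/6}}$ to the integral, even after including its factor of $\varGamma$. The coordinates in $H\setminus H'$ together contribute $O(1)$, by~\eqref{Psij} and Lemma~\ref{gauss}. Summing over $H'\ne\emptyset$ gives $O\bigl((1+e^{-s^{1/6}})^{|H|}-1\bigr)=o(1)$, as required.

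For the second claim, \eqref{Psij} and Lemma~\ref{row}(a) give
\begin{equation}\label{density}
 |d\varLambda_H|=O(\varGamma)\exp\Bigl(-\tfrac12Q+O\Bigl(s\sum_j\theta_j^4\Bigr)\Bigr)\,d\theta\qquad\text{on }\B .
\end{equation}
Taylor's theorem shows that, on $\B$,
\[
 u_{jl}=-a_{jl}\theta_j\theta_l-\tfrac i2\kappa_3(\beta_j\beta_l)(\theta_j^2\theta_l+\theta_j\theta_l^2)+O\bigl(|\theta_j\theta_l|(\theta_j^2+\theta_l^2)\bigr).
\]
So $U_H=-\frac12\theta\tr A\theta+O(\mathcal E)$ on $\K$. Given $t\in\varOmega$, choose $t_0\in[0,1]$ with $|t-t_0|<\eta$. Then $\tau=t\gamma+t^2T_1$ satisfies $|\tau|\le5\eta s$ and
\[
 (\Im\tau)^2\le t_0^4(\Im T_1)^2+C\eta(\gamma^2+|T_1|^2).
\]
By \eqref{Xibound}, \eqref{Tapprox} and~\eqref{density}, the integrand of $\F(t)$ with respect to $d\theta\,d\gamma$ is
\[
 O(\varGamma)\exp\bigl(-\tfrac14\gamma^2-\tfrac12Q+\tfrac12\theta\tr N\theta+O(\mathcal E)\bigr),
\]
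where now $N=-\Re(t^2)A+t_0^4\sigma\beta\beta\tr+C\eta N_0$. Since $|\Re(t^2)-t_0^2|\le3\eta$, this matrix is tame by \eqref{gap} and~\eqref{gapH}. Lemma~\ref{gauss} completes the proof.
\end{proof}

\subsection{Evaluation of the integral}

We identify $\F$ from its Taylor coefficients at $0$. Put $\mvec=(m_j)$, $\xi=\mvec+i\vartheta$ and $h_j=\frac12\sum_la'_{jl}/v_l$, and define
\[
 U_0=\tfrac12\,\xi\tr A\xi-\hvec\tr\xi+\tfrac18\sum_{j,l}\frac{a''_{jl}}{v_jv_l}.
\]
All $n$ vertices take part in this expression.

\begin{lemma}\label{moments}
For each fixed $r\ge0$, \ $[t^{2r}]\F(t)=\E U_0^r/r!+o(1)$.
\end{lemma}

\begin{proof}
Let $U=\sum_{j<l}u_{jl}=U_H+\frac12S_1^2+S_1T_1+U_L$. Then $\F(t)$ is an integral of $\exp(t\gamma S_1+t^2(U-\frac12S_1^2))$, whose coefficient of $t^{2r}$ is a polynomial in $\gamma$, $S_1$ and $U$. Regard $\varLambda_L$ as an expectation. We have $U=O(s^2)$ and $S_1=O(s)$ on $\B$. By \eqref{density}, Lemma~\ref{gauss} and~\eqref{ball}, the total variation of $\varLambda_H$ is $O(1)$ on $\B$ and $O(e^{-s})$ on $\B\setminus\K$. So we may extend the range of $\gamma$ to the real line and that of $\theta$ to $\B$, with error $o(1)$. Integrating over $\gamma$ then gives
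\[
 [t^{2r}]\F(t)=\frac1{r!}\int_{\B}\varLambda_L(U^r)\,d\varLambda_H+o(1).
\]
Let $\widetilde\varLambda_j$ be $\varLambda_j$ for $j\in L$, and the restriction of $\varLambda_j$ to $|\theta_j|\le s^{-2/5}$ for $j\in H$. The restriction changes each of the moments of order $0$, $1$ and $2$ by $O(e^{-s^{1/6}})$.

Since $\phi\ge1$ on $[0,B^2]$, there is a constant $\rho=\rho(J,B)>0$ such that each $u_{jl}$ is holomorphic and bounded when $|\beta_jw_j|,|\beta_lw_l|\le\rho$. It vanishes when $w_j=0$ or $w_l=0$. So, with $\zeta_j=\beta_jw_j/\rho$, it is a power series in the monomials $\zeta_j^a\zeta_l^{a'}$ with $a,a'\ge1$, and its coefficients are uniformly bounded. We may assume that $\eps_0\le\rho/4$, so that $|\zeta_j|\le\frac12$ on the support of $\widetilde\varLambda_j$. The coefficients of $w_jw_l$, $w_j^2w_l$ and $w_j^2w_l^2$ in $u_{jl}$ are $a_{jl}$, $\frac12a'_{jl}$ and $\frac14a''_{jl}$. Hence $U_0$ is obtained from $U$ by replacing each power $\zeta_j^a$ with $\zeta_j^{(a)}$, where
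\[
 \zeta_j^{(1)}=\beta_j\xi_j/\rho,\qquad\zeta_j^{(2)}=-\beta_j^2/(\rho^2v_j),\qquad\zeta_j^{(a)}=0\quad(a\ge3).
\]

Let $a_1,\ldots,a_q$ be positive integers with sum $d$, where $1\le q\le r$. We claim that
\[
 \widetilde\varLambda_j(\zeta_j^d)\qquad\text{and}\qquad\E\bigl(\zeta_j^{(a_1)}\cdots\zeta_j^{(a_q)}\bigr)
\]
are both $O(2^{-d}\beta_j/s)$, and differ by $O(2^{-d}\beta_js^{-3/2})$. For $d\le2$ this is Lemma~\ref{row}(c), as $m_j=O(1/s)$. For $d\ge3$, both are $O(2^{-d}(\beta_j/s)^{3/2})$. The first bound follows from Lemma~\ref{row}(b) with $a=3$, and the second holds because the product vanishes when $d>2r$.

Now expand $U^r$ and $U_0^r$. Each term is specified by $2r$ vertices, not necessarily distinct, and $2r$ exponents. Its integral is a bounded coefficient times a product of the above quantities, one for each distinct vertex. In the case of $U^r$ there is also a factor $1+o(1)$ from the total masses at the other vertices. There are $O(1)$ patterns of coincidence among the vertices. For each pattern, sum over the vertices and exponents, using $\sum_j\beta_j/s=1$ and $\sum_{a\ge1}2^{-a}=1$. Both sums are $O(1)$, and they differ by $o(1)$.
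\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{sizes}, $m_j=O(1/s)$, while $h_j$ and $(A\mvec)_j$ are $O(\beta_j)$. Therefore
\[
 U_0=-\tfrac12\vartheta\tr A\vartheta+i\,\vartheta\tr(A\mvec-\hvec)+O(1),
\]
and $\vartheta\tr(A\mvec-\hvec)$ has variance $O(1)$. For $t\in\varOmega$ the matrix $-\Re(t^2)A$ is tame, by~\eqref{gap}. By~\eqref{tame} and H\"older's inequality, $\F_0(t)=\E e^{t^2U_0}$ is holomorphic and uniformly bounded on $\varOmega$.

By Lemmas \ref{box} and~\ref{moments}, the functions $\F-\F_0$ are uniformly bounded on the fixed connected domain $\varOmega$, and each of their Taylor coefficients at $0$ tends to zero. Montel's theorem implies that $\F(1)-\F_0(1)\to0$. Hence $\R=2\,\E e^{U_0}+o(1)$.

Evaluating the Gaussian integral gives $\E e^{U_0}=(\det V/\det\varSigma)^{1/2}$ times the exponential of
\[
 \tfrac12\mvec\tr A\mvec-\hvec\tr\mvec-\tfrac12(A\mvec-\hvec)\tr\varSigma^{-1}(A\mvec-\hvec)+\tfrac18\sum_{j,l}\frac{a''_{jl}}{v_jv_l}.
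\]
Now $V\mvec+\hvec=\frac12\fvec$, so $A\mvec-\hvec=\varSigma\mvec-\frac12\fvec$. The first three terms therefore reduce to
\[
 \tfrac12\mvec\tr V\mvec-\tfrac18\fvec\tr\varSigma^{-1}\fvec=\tfrac18\sum_j\frac{g_j^2}{v_j^3}-\tfrac18\fvec\tr\varSigma^{-1}\fvec .
\]
Finally, $g_j=O(\beta_j^2s)$ and $f_j=O(\beta_j)$, so each term in the exponent is $O(1)$ by \eqref{sizes} and~\eqref{gap}. The ratio of determinants has order $1$ by~\eqref{tame} with $N=-A$. So the additive error $o(1)$ is also a relative error.
\end{proof}

\section{The na\"\i ve estimate in the regular case}\label{s:regular}

\begin{proof}[Proof of Corollary~\ref{regular}]
The equation for $p$ has a solution $p\le B^2$, and $\beta_j=p^{1/2}$ solves~\eqref{beta}. Every $v_j$ equals $v=n\kappa_2(1+O(1/n))$. The eigenvalues of $V^{-1}A$ are $(n-1)\kappa_2/v$, once, and $-\kappa_2/v$, with multiplicity $n-1$. Hence $\det\varSigma/\det V\to2/e$. The vector $\fvec$ is a multiple of $\one$, which is an eigenvector of $\varSigma$ with eigenvalue $2n\kappa_2(1+O(1/n))$. So the three terms in the exponent of Theorem~\ref{main} are, within $O(1/n)$,
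\[
 \frac{(\kappa_3-\kappa_2)^2}{8\kappa_2^3},\qquad-\frac{(\kappa_3-\kappa_2)^2}{4\kappa_2^3},\qquad\frac{\kappa_4-2\kappa_3+\kappa_2}{8\kappa_2^2}.
\]
Their sum is $(\kappa_2\kappa_4-\kappa_3^2)/(8\kappa_2^3)$.
\end{proof}

Greenhill and McKay~\cite[Section~5]{GM13} recall three cases in which the constant in~\eqref{magic} was conjectured to be correct for regular sequences of every density, and they doubt that this is so for all $J,J^*$. We can confirm both the conjectures and the doubt. Case (i) below is the theorem of Liebenau and Wormald~\cite{LW}. Cases (ii) and (iii) were conjectured in \cite{GM12} and~\cite{MM}. Those papers also propose finer error terms, which we do not prove.

\begin{corollary}\label{conj}
The exponent in Corollary~\ref{regular} is independent of $p$ if and only if $J=\{0,1\}$ or $J=\N$. If $\kvec=(k,\ldots,k)$ with $kn$ even and $n\to\infty$, then
\[
 G(\kvec,J,J^*)\sim\sqrt2\,e^{(1+2x_2)/4}\,\Gnaive
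\]
in each of the following cases:
\begin{itemize}
\item[(i)] $J=\{0,1\}$, $J^*=\{0\}$ and $1\le k\le n-2$;
\item[(ii)] $J=J^*=\{0,1\}$ and $1\le k\le n$;
\item[(iii)] $J=\N$, $J^*=\{0\}$ and $k\ge1$.
\end{itemize}
\end{corollary}

\begin{proof}
Regard the variance $\kappa_2$ as a function of the mean $\mu=\kappa_1$. Its second derivative is $(\kappa_2\kappa_4-\kappa_3^2)/\kappa_2^3$, and $\kappa_2=\mu+(2x_2-1)\mu^2+O(\mu^3)$. So the exponent is constant if and only if $p\mu'(p)=\mu\pm\mu^2$, and its value is then $\frac14(1+2x_2)$. Since $\mu(p)\sim p$ as $p\to0$, this means that $\mu=p/(1\mp p)$. Equivalently, $\phi(p)$ is $1/(1-p)$ or $1+p$.

In cases (i) and (ii), complementation replaces $p$ by $1/p$ and preserves both $G(\kvec,J,J^*)$ and $\Gnaive$. So we may assume that $k\le(n+1)/2$ and use Corollary~\ref{regular} with $B^2=2$. In case (iii), put $\lambda=k/(n-1)$. Then
\[
 \Gnaive=\biggl(\frac{\lambda^\lambda}{(1+\lambda)^{1+\lambda}}\biggr)^{\binom n2}\binom{n+k-2}{k}^{n}.
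\]
For $\lambda\le1$ we use Corollary~\ref{regular} with $B^2=\frac12$. McKay and McLeod~\cite[Theorem~1.1]{MM} proved that $G(\kvec,\N,\{0\})\sim\sqrt2\,e^{3/4}\Gnaive$ whenever $\lambda\ge c'/\log n$ for a constant $c'>\frac23$, which covers $\lambda\ge1$.
\end{proof}

For every other $J$ the exponent in Corollary~\ref{regular} is a non-constant analytic function of $p$, so the constant in~\eqref{magic} does not persist into the dense range. For example, if $J=\{0,1,2\}$ the exponent is $\frac34-\frac92p+O(p^2)$. Here $\kmax^2/M=k/n$, which has order $p$. Taking $p$ close to a small constant and letting $n\to\infty$ shows that the error term in Theorem~\ref{sparse} cannot be improved by more than a constant factor.

\end{document}
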